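# Minimum degree t does not force an immersion of K_t

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(t)$ be the least integer such that every graph of minimum degree at least $f(t)$ contains an immersion of $K_t$. The best known bounds for $t\ge 8$ were $t\le f(t)\le 7t+7$, and Dvořák and Yepremyan asked whether the lower bound is the truth. We prove
$$t+\left\lfloor \frac{t-3}{22}\right\rfloor\le f(t)\le 4t+2\qquad(t\ge 8).$$
So the answer is negative for every $t\ge25$, and it is negative even asymptotically. We also show that graphs with no $K_t$-immersion have chromatic number at most $(5t+1)/2$, improving the previous bound of $3.54t+4$.

## 1. Introduction

Graphs are finite, nonempty and simple. Multigraphs may have loops and parallel edges.

An *immersion* of $H$ in $G$ maps the vertices of $H$ to distinct *branch vertices* of $G$. It maps the edges of $H$ to pairwise edge-disjoint paths joining the corresponding branch vertices. The immersion is *strong* if no branch vertex is an internal vertex of one of these paths. Both containment relations are transitive.

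Let $f(t)$ be the least integer such that every graph of minimum degree at least $f(t)$ has a $K_t$-immersion. Define $f_s(t)$ in the same way for strong immersions. These functions are motivated by the conjecture of Lescure and Meyniel [8] and of Abu-Khzam and Langston [1] that every $t$-chromatic graph has a $K_t$-immersion.

### Previous results

*Lower bounds.* For $t\le7$ we have $f(t)=t-1$, by Lescure and Meyniel [8] and DeVos, Kawarabayashi, Mohar and Okamura [4]. Generalising an example of Seymour, DeVos et al. [3] showed that $f(t)\ge t$ for $t=10$ and $t\ge12$. Collins and Heenehan [2] proved $f(t)\ge t$ for all $t\ge 8$, with infinite families of examples of edge-connectivity up to $t-2$.

To our knowledge, no better lower bound was known for any $t$. Dvořák and Yepremyan [6, Problem 2] asked whether $f(t)\le t$ for all $t$. They noted that this would imply the colouring conjecture.

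*Upper bounds.* DeVos et al. [3] proved $f_s(t)\le200t$, and Dvořák and Yepremyan [6] proved $f_s(t)\le 11t+7$. Gauthier, Le and Wollan [7] proved $f(t)\le7t+7$. They also showed that chromatic number at least $3.54t+4$ forces a $K_t$-immersion.

### New results

Our main theorem improves the Collins–Heenehan bound by a term linear in $t$.

**Theorem 1.** *Let $t\ge25$ and $g=\lfloor (t-3)/22\rfloor$. For every $N\ge2$ there is a connected graph on $N(t+2g+1)$ vertices with minimum degree $t+g-1$ and no $K_t$-immersion. If $t\ge47$, this graph is $(t+g-1)$-edge-connected.*

Together with [2] for $8\le t\le24$, this gives $f(t)\ge t+\lfloor(t-3)/22\rfloor$ for all $t\ge8$. The smallest case of Theorem 1 is a 25-regular graph on 56 vertices with no $K_{25}$-immersion.

We also improve the upper bounds.

**Theorem 2.** *For $t\ge8$ we have $f(t)\le4t+2$ and $f_s(t)\le5t$.*

**Corollary 3.** *Let $t\ge8$. A graph with no $K_t$-immersion has chromatic number at most $(5t+1)/2$. A graph with no strong $K_t$-immersion has chromatic number at most $3t-1$.*

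The idea of confining the branch vertices to a nearly complete "pod" comes from [2]. There the obstruction inside a pod is local, and it concerns the single vertex of the pod that is not a branch vertex. Our obstruction is an edge cut, chosen after the branch vertices are known. This is what allows a linear gain.

The proof of Theorem 2 follows the splitting-off strategy of [3, 6, 7]. The gain comes from maintaining a complete bipartite graph throughout the splitting (Lemma 5) and from a routing lemma suited to the outcome (Lemma 4).

## 2. The lower bound

Write $\partial(Y)$ for the number of edges with exactly one end in the vertex set $Y$. Suppose $Y$ contains exactly $k$ branch vertices of a $K_t$-immersion. Then $k(t-k)$ edge-disjoint paths leave $Y$, so
$$\partial(Y)\ge k(t-k).\tag{1}$$
This is the only property of immersions used in this section.

### Construction

Let $t$ and $g$ be as in Theorem 1, so that $g\ge1$ and $22g+3\le t\le 22g+24$. Put
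$$p=6g+2,\qquad q=t-4g-1,\qquad r=3g+2,\qquad b=2g+1.$$
Then $q\ge18g+2\ge r$, and
$$p+q=t+2g+1,\qquad 3p\le t,\qquad b\le p/2.\tag{2}$$
Moreover,
$$pr=18g^2+18g+4\le(18g+2)(g+1)\le q(g+1).\tag{3}$$

A *pod* has vertex set $P\cup Q$, where $P=\{v_1,\dots,v_p\}$ and $Q=\mathbb Z_q$. Start with the complete graph on $P\cup Q$. For each $i$, delete the edges from $v_i$ to the $r$ residues $(i-1)r+1,\dots,ir$.

Both $P$ and $Q$ remain cliques. Each vertex of $P$ has exactly $r$ non-neighbours in $Q$. By (3), each vertex of $Q$ has at most $\lceil pr/q\rceil\le g+1$ non-neighbours in $P$.

Take $N$ disjoint pods $P_i\cup Q_i$, indexed by $i\in\mathbb Z_N$. Split each $P_i$ into halves $L_i$ and $R_i$ of size $p/2$. For each $i$, join $R_i$ to $L_{i+1}$ by a $b$-regular bipartite graph, which is possible by (2). Call the resulting connected graph $G$.

A vertex of $Q_i$ has degree at least $(p+q-1)-(g+1)=t+g-1$. A vertex of $P_i$ has degree exactly $(p+q-1)-r+b=t+g-1$. So $G$ has the claimed order and minimum degree.

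### There is no immersion of $K_t$

Suppose that $T$ is the set of branch vertices of a $K_t$-immersion in $G$.

**Step 1: some pod contains more than $2t/3$ branch vertices.** Suppose not. Then some union $Y$ of consecutive pods satisfies $t/3\le|Y\cap T|\le2t/3$. Indeed, if some pod has at least $t/3$ branch vertices, take that pod. Otherwise add consecutive pods until the count first reaches $t/3$.

By (1), $\partial(Y)\ge2t^2/9$. By construction and (2), $\partial(Y)=pb\le t^2/9$. This is a contradiction.

**Step 2: a cut through that pod violates (1).** Let $P\cup Q$ be the pod from Step 1, and put
$$x=|T\cap Q|,\qquad z=\max\{|T\cap P|,\ 4g+1\}.$$
Note that $z\le p$. By Step 1 and (2), we have $x>2t/3-p\ge p\ge z$. Also $t-x\ge|T\cap P|$ and $t-x\ge t-q=4g+1$. Thus $z\le x\le t-z$, and so
$$x(t-x)\ge z(t-z).\tag{4}$$

Choose $Z$ with $T\cap P\subseteq Z\subseteq P$ and $|Z|=z$, and let
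$$Y=Q\cup(P\setminus Z).$$
The set $Y$ contains exactly $x$ branch vertices. The edges leaving $Y$ are:

- $z(q-r)$ edges between $Q$ and $Z$;
- $z(p-z)$ edges between $P\setminus Z$ and $Z$;
- $(p-z)b$ edges from $P\setminus Z$ to other pods.

Since $p+q-r=t-(g+1)$, $z\ge4g+1$ and $p-z\le2g+1$, we get
$$\begin{aligned}
\partial(Y)&=z(t-z)-z(g+1)+(p-z)(2g+1)\\
&\le z(t-z)-(4g+1)(g+1)+(2g+1)^2\\
&=z(t-z)-g.
\end{aligned}$$
By (4), $\partial(Y)<x(t-x)$, contradicting (1).

### Edge-connectivity

Let $t\ge47$, so that $g\ge2$. Put $\delta=t+g-1$ and $\mu=\delta-b=t-g-2$. Every vertex has at least $\mu$ neighbours in its own pod. Also $(p+q)/2\le\mu-1$ and $2(\mu-1)\ge\delta$.

Consider a partition of $V(G)$ into two nonempty sets. If it splits no pod, it cuts at least $pb=12g^2+10g+2\ge23g+23\ge\delta$ edges.

If it splits a pod, and the smaller part of that pod has $k$ vertices, then it cuts at least $k(\mu+1-k)$ edges of that pod. This number is $\mu$ for $k=1$, and it is at least $2(\mu-1)\ge\delta$ for $k\ge2$. Since $2\mu\ge\delta$, the only remaining case is that exactly one pod is split, with a single vertex $v$ separated from the rest of that pod.

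If $v$ lies in the clique $Q$ of its pod, then all of its at least $\delta$ edges are cut. Otherwise choose $v'\neq v$ in the same half of $P$ as $v$. Both vertices send $b$ edges to the same unsplit pod, and they lie on opposite sides of the partition. So at least $\mu+b=\delta$ edges are cut. This proves Theorem 1. ∎

## 3. The upper bound

To *lift* a trail is to delete its edges and add an edge joining its ends. A multigraph is *even* if all its degrees are even, with loops counted twice. A graph $F$ is *factor-critical* if $F-v$ has a perfect matching for every vertex $v$. Define
$$\operatorname{def}_d(G)=\sum_{v\in V(G)}\max\{0,\,d-\deg v\}.$$

We use three known results.

**Fact A** ([6, Lemma 6]). *Every complete multipartite graph of minimum degree at least $t$ has a strong $K_t$-immersion.*

**Fact B** ([6, Lemma 13]). *Let $d\ge2t+12$ be even. If $G$ has minimum degree at least $d+6$ and no strong $K_t$-immersion, then $G$ contains a strong immersion of an even graph $G'$ with $\operatorname{def}_d(G')<d$.*

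**Fact C** (a consequence of the Gallai–Edmonds theorem [5, Theorem 2.2.3]). *If a graph $F$ has no perfect matching and is not factor-critical, then there is a set $Y\subseteq V(F)$ such that $F-Y$ has at least $\max\{2,|Y|+1\}$ components.*

### Frames

A *$t$-frame* in a graph consists of distinct vertices $z_1,\dots,z_t$ and vertex sets $W_1\supseteq\dots\supseteq W_t$, all disjoint from $\{z_1,\dots,z_t\}$, such that for every $j$
$$|W_j\setminus N(z_j)|\ \le\ |N(z_j)\cap\{z_1,\dots,z_{j-1}\}|.\tag{5}$$

**Lemma 4.** *Suppose that $G$ has a $t$-frame.*

(a) *If $|W_t|\ge2t-3$, then $G$ has a strong $K_t$-immersion.*

(b) *If $|W_j|\ge2t-j-1$ for all $j$, then $G$ has a $K_t$-immersion.*

*Proof.* Let $T=\{z_1,\dots,z_t\}$.

(a) Join the non-adjacent pairs of $T$ one at a time by edge-disjoint paths of length two through $W_t$. Suppose $v\in T$ has $k$ neighbours in $T$. By (5), it has at most $k$ non-neighbours in $W_t$. When we treat a pair containing $v$, at most $t-2-k$ edges from $v$ to $W_t$ have been used. So each end of the pair rules out at most $t-2$ vertices of $W_t$, and a middle vertex is available.

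(b) We lift paths of length two, keeping the graph simple, until $T$ is a clique. In the current graph, let $u_i$ be the number of non-neighbours of $z_i$ in $W_i$. Let $e_i$ be the number of its neighbours among $z_1,\dots,z_{i-1}$.

We work in rounds $j=t,t-1,\dots,2$. At the start of round $j$, with $c=t-j$, we require that each $z_k$ with $k>j$ is adjacent to all other vertices of $T$, and that
$$u_i\le e_i+c\qquad\text{for all }i\le j.\tag{6}$$
For $j=t$ this is (5).

In round $j$ we process $z_{j-1},z_{j-2},\dots,z_1$ in this order, making each adjacent to $z_j$. Let $\rho$ be the number of these vertices that are still unprocessed and currently not adjacent to $z_j$. We maintain the following property:
$$z_j\text{ has at least }c+\rho\text{ neighbours in }W_j.\tag{7}$$
Initially $\rho=j-1-e_j$. By (6), $z_j$ has at least $(2t-j-1)-e_j-c=c+\rho$ neighbours in $W_j$, so (7) holds.

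Processing $z_i$ will not change $u_l$ or $e_l$ for any $l<j$ with $l\neq i$. Hence $u_i\le e_i+c$ still holds when we reach $z_i$. There are three cases.

1. *$z_i$ is adjacent to $z_j$.* Do nothing. Then $\rho$ is unchanged.

2. *$z_i$ and $z_j$ are non-adjacent and have a common neighbour $z_l$ with $l<i$.* Lift $z_iz_lz_j$. The vertex $z_l$ replaces $z_i$ as an unprocessed non-neighbour of $z_j$, so $\rho$ is unchanged. The number $e_i$ falls by one and $u_i$ is unchanged.

3. *Neither case applies.* Then $z_i$ and its $e_i$ neighbours among $z_1,\dots,z_{i-1}$ are all counted by $\rho$. Hence $u_i\le e_i+c\le c+\rho-1$. By (7) and $W_j\subseteq W_i$, the vertices $z_i$ and $z_j$ have a common neighbour $w\in W_j$. Lift $z_iwz_j$. Now $z_j$ has lost one neighbour in $W_j$, and $\rho$ has fallen by one. The number $u_i$ rises by one and $e_i$ is unchanged.

In each case (7) is preserved. No edge from $z_j$ to a processed vertex is deleted, and no edge at any $z_k$ with $k>j$ is deleted. Over the whole round, $u_i-e_i$ rises by at most one for each $i<j$. So the requirements hold for the next round. After round 2, the set $T$ is a clique. ∎

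### Splitting off

**Lemma 5.** *Let $t\ge2$ and let $d\ge2t$ be even. Let $G$ be an even graph that has a vertex of degree at least $d$ and no strong $K_t$-immersion. Then at least one of the following holds.*

(i) *There are a set $S\subseteq V(G)$ with $1\le|S|\le t-1$ and a graph $G'$ on $V(G)\setminus S$, strongly immersed in $G$, in which every vertex has the same degree as in $G$.*

(ii) *$G$ has a $t$-frame with $|W_j|\ge d-2t+4-j$ for all $j$.*

*Proof.* We run a process. Its state consists of:

- a list $S=\{z_1,\dots,z_a\}$ of *marked* vertices, with $1\le a\le t-1$;
- a set $A\subseteq S$ of *active* vertices;
- a multigraph $H$ on $(V(G)\setminus S)\cup A$;
- a set $W\subseteq V(G)\setminus S$.

The state satisfies four invariants.

- **(I1)** The edges of $H$ are represented by pairwise edge-disjoint trails of $G$ with the same ends, all of whose internal vertices lie in $S$.
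- **(I2)** $H$ is even, and $\deg_H v=\deg_G v$ for all $v\notin S$.
- **(I3)** Every loop or parallel edge of $H$ has all its ends in $A$.
- **(I4)** $|W|=d-2(a-1)$, and in $H$ every vertex of $A$ is adjacent to every vertex of $W$.

In particular, $|W|$ is even and at least 4. Initially $H=G$ and $S=A=\{z_1\}$, where $z_1$ has degree at least $d$, and $W$ is a set of $d$ neighbours of $z_1$.

By (I1) and (I3), $H-A$ is always a simple graph that is strongly immersed in $G$. So if $A=\emptyset$, then (i) holds and we stop.

Otherwise choose $z\in A$. Let $O$ be the set of unmarked neighbours of $z$ in $H$. Then $W\subseteq O$, and $z$ has exactly one edge to each vertex of $O$. Let $F$ be the complement of the simple graph $H[O]$. To *use* a matching of $F$ means to lift $vzv'$ for each of its edges $vv'$.

**Case 1: $F$ has a perfect matching.** Use this matching. The remaining non-loop edges at $z$ all go to $A\setminus\{z\}$, and their number is even. Lift them in arbitrary pairs. Then delete $z$ and its loops from $H$, and remove $z$ from $A$. The invariants are preserved.

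**Case 2: $F$ is factor-critical.** Then $|O|$ is odd. Since $\deg_H z$ is even, $z$ has an edge to some $y\in A\setminus\{z\}$. Since $|W|$ is even, there is a vertex $v\in O\setminus W$.

- If $yv\notin E(H)$, use a perfect matching of $F-v$ and lift $vzy$.
- If $yv\in E(H)$, choose a neighbour $u$ of $v$ in $F$. One exists because $F$ is factor-critical and has more than one vertex. Use a perfect matching of $F-u$ and lift the path $uzyv$.

Then remove $z$ as in Case 1. No loop or parallel edge with an unmarked end is created. The only edge between $A\setminus\{z\}$ and an unmarked vertex that can be lost is $yv$, and $v\notin W$. So the invariants are preserved.

**Case 3: neither case applies.** By Fact C, there is a set $Y\subseteq O$ such that $F-Y$ has $m\ge\max\{2,|Y|+1\}$ components. Let their vertex sets be $C_1,\dots,C_m$, with $C_m$ largest. Put $X=C_1\cup\dots\cup C_{m-1}$.

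Vertices in different sets $C_i$ are adjacent in $H$. So $H-A$ contains a complete multipartite graph of minimum degree $|X|$. By Fact A,
$$|Y|\le m-1\le|X|\le t-1,\qquad X\ne\emptyset.\tag{8}$$

*Case 3a: $a+|X|\le t-1$.* Append the vertices of $X$ to the list $S$ and add them to $A$. Replace $W$ by a subset of $W\setminus(X\cup Y)$ of size exactly $|W|-2|X|$, which exists by (8). The new set $W$ lies in $C_m$, so every vertex of $X$ is adjacent to all of it. The invariants are preserved.

*Case 3b: $a+|X|\ge t$.* We stop and construct a frame. List $X$ component by component, starting with $C_1$, and let $z_{a+1},\dots,z_t$ be its first $t-a$ vertices. Let $C_\ell$ be the component containing $z_t$, and put
$$W^*=W\setminus(Y\cup C_1\cup\dots\cup C_\ell).$$
Each of $z_{a+1},\dots,z_t$ is adjacent in $H$ to all of $W^*$. We have
$$|C_1\cup\dots\cup C_\ell|\le t-a+|C_\ell|-1$$
and
$$|Y|+|C_\ell|-1\le(m-2)+|C_\ell|\le|X|\le t-1.$$
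Therefore
$$|W^*|\ge d-2(a-1)-(t-a)-(t-1)=d-2t+3-a.\tag{9}$$

Let $T=\{z_1,\dots,z_t\}$. For $j>a$, set $W_j=W^*$. For $j\le a$, take the set $W$ as it stood just after $z_j$ was marked, and delete $T$ from it to obtain $W_j$. These sets are nested and disjoint from $T$.

For $j>a$, inequality (9) gives $|W_j|\ge d-2t+4-j$. For $j\le a$, let $a'\le t-1$ be the number of marked vertices just after the step that marked $z_j$. At that time $W$ contained at most $t-a'$ vertices of $T$. So
$$|W_j|\ge d-2(a'-1)-(t-a')\ge d-2t+3\ge d-2t+4-j.$$

It remains to verify (5) in the original graph $G$. It is clear for $j=1$. For $j>1$, consider the state at the start of the step (Case 3a or 3b) that selected $z_j$. At that time $S\subseteq\{z_1,\dots,z_{j-1}\}$, and $z_j$ was adjacent in $H$ to all of $W_j$.

Let $w\in W_j$ be non-adjacent to $z_j$ in $G$. By (I1), the trail representing $z_jw$ begins with an edge of $G$ from $z_j$ to $S$. Distinct vertices $w$ give distinct edges, and $G$ is simple. So (5) follows, and (ii) holds.

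Finally, each step that does not stop the process either marks a new vertex or permanently deletes a marked vertex from $H$. At most $t-1$ vertices are ever marked, so the process stops. ∎

### Proof of Theorem 2

We prove both bounds together.

- For the first bound, let $d=4t-4$, and call a graph *free* if it has no $K_t$-immersion.
- For the second, let $d$ be the even member of $\{5t-7,5t-6\}$, and call a graph *free* if it has no strong $K_t$-immersion.

In both cases $d\ge2t+12$, since $t\ge8$. A free graph has no strong $K_t$-immersion, and any graph strongly immersed in a free graph is free. It suffices to show that no free graph has minimum degree at least $d+6$.

Suppose one does. By Fact B, there is a free even graph $G$ with $\operatorname{def}_d(G)<d$. Choose such a graph with the least number $n$ of vertices.

The graph $G$ has a vertex of degree at least $d$. Otherwise $n\le\operatorname{def}_d(G)<d$, and then $\operatorname{def}_d(G)\ge n(d-n+1)\ge d$, a contradiction. In particular, $n>d\ge t$.

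Apply Lemma 5. Outcome (i) gives a smaller nonempty free even graph $G'$ with $\operatorname{def}_d(G')<d$, contrary to the choice of $G$. So outcome (ii) holds.

For the first bound, $|W_j|\ge2t-j$ for all $j$, so Lemma 4(b) applies. For the second, $|W_t|\ge d-3t+4\ge2t-3$, so Lemma 4(a) applies. In either case $G$ is not free, a contradiction. ∎

### Proof of Corollary 3

We use the standard Kempe-chain argument (see [1, 7]). Let $G$ have chromatic number $\ell$ and no $K_t$-immersion (respectively, no strong one). By passing to a subgraph, we may assume that deleting any vertex lowers the chromatic number. By Theorem 2, some vertex $v$ has degree $D\le4t+1$ (respectively, $D\le5t-1$).

Colour $G-v$ properly with $\ell-1$ colours. Every colour appears on $N(v)$. Suppose exactly $k$ colours appear just once on $N(v)$, on the vertices $v_1,\dots,v_k$. Then $k\ge2(\ell-1)-D$.

Any two vertices $v_i,v_j$ are joined in $G-v$ by a path using only their two colours. Otherwise, swapping these colours on the two-coloured component containing $v_i$ would free a colour for $v$.

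Paths for different pairs are edge-disjoint, and none has any $v_h$ as an internal vertex. Together with the edges $vv_i$, they form a strong $K_{k+1}$-immersion. Hence $k\le t-2$, and so $\ell\le(D+t)/2$. Both bounds follow. ∎

## 4. Concluding remarks

The graphs of Theorem 1 are not counterexamples to the colouring conjecture. By Hall's theorem, the vertices of $P$ in a pod can be paired with distinct non-neighbours in $Q$, so each pod is $q$-colourable. Permute the colours in each pod so that all sets $L_i$ use one set of colours and all sets $R_i$ use a disjoint set. This gives $\chi(G)=q<t$.

Theorem 1 does show that a degeneracy bound alone cannot prove the colouring conjecture, even in the asymptotic form $\chi\le(1+o(1))t$.

We have shown that
$$\frac{23}{22}\le\liminf_{t\to\infty}\frac{f(t)}t\le\limsup_{t\to\infty}\frac{f(t)}t\le4.$$
The correct constant remains open. So does the least $t$ with $f(t)>t$, which lies between 8 and 25.
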